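\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{\mathcal D_E}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

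\title[An overring test for flat dimension]{An overring test for flat dimension\protect\\
and Gorenstein Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of Kim's theorem that an integral domain is
Gorenstein Pr\"ufer exactly when its overrings, or just its finite-type
overrings, are Gorenstein flat over it. The theorem is deduced from a
statement about a single module over an arbitrary domain: the module has
flat dimension at most one if and only if its higher Tor groups with all
finite-type overrings vanish. The proof uses two elementary lemmas on
simple overrings, Zorn's lemma, and induction on the number of generators
of a fractional ideal. It involves no duality, no local-to-global
argument, and no closure theorem for Gorenstein flat modules.
\end{abstract}
\maketitle

\section{Introduction}

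By a theorem of Richman \cite{Richman}, Pr\"ufer domains are the domains
with only flat overrings. Their counterparts in Gorenstein homological
algebra are the Gorenstein Pr\"ufer domains, studied by Qiao and Wang
\cite{QW}. Hu, Lim, and Zhou \cite[Corollary~2.4]{HLZ} identified these
as the domains whose injective modules have flat dimension at most one,
and also as the domains whose torsion-free modules are Gorenstein flat.
Whether Gorenstein flatness of the overrings alone is enough was posed
as a problem in \cite[Section~9, Problem~13]{GKL}. Kim recently solved
it.

\begin{theoremA}[{Kim \cite[Theorem~A]{Kim}}]
For a commutative integral domain $R$ with quotient field $K$, the
following are equivalent:
\begin{enumerate}
\item $R$ is Gorenstein Pr\"ufer;
\item all overrings of $R$ are Gorenstein flat $R$-modules;
\item all finitely generated $R$-subalgebras of $K$ are Gorenstein flat
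$R$-modules.
\end{enumerate}
\end{theoremA}

The proof in \cite{Kim}, which is the only earlier one known to us,
starts with a duality theory for finitely generated Gorenstein flat
modules. It finds quadratic overrings at the nonnormal primes, shows that
their conductor quotients are IF-rings, and lifts complete resolutions
from those quotients. The local information is then assembled by means of
the constructible topology and a \v Cech complex. The closure theorem of
\v Saroch and \v S\v tov\'\i\v cek \cite{SS} for Gorenstein flat modules
is used throughout.

We show that all of these steps can be dispensed with. The only feature
of a Gorenstein flat overring that matters is the vanishing of its higher
Tor groups with injective modules. Moreover, the injective modules can
be treated one at a time, and their injectivity plays no role.

\begin{theoremB}
Let $R$ be a commutative integral domain with quotient field $K$, and let
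$E$ be any $R$-module. Then $\fd_RE\le1$ if and only if
$\Tor_i^R(E,T)=0$ for all $i\ge1$ and all finitely generated
$R$-subalgebras $T$ of $K$.
\end{theoremB}

The idea is to work with the finitely generated fractional ideals $N$ of
all overrings $T$ at once. If $x$ is the ratio of two generators of $N$,
then $N$ needs one generator fewer over each of $T[x]$, $T[x^{-1}]$, and
$T[x,x^{-1}]$. Induction therefore controls $NT[x]\cap NT[x^{-1}]$. The
quotient of this intersection by $N$ is built from cyclic modules $T/I$.
When $T$ is integrally closed, each of these is a direct summand of
$T[x]/(T+IT[x])$, a quotient of one overring by another, and so is
controlled by the hypothesis. The same calculation applies to an integral
element of least degree, and this reduces the general case to the
integrally closed one.

Several ingredients are adapted from \cite{Kim}. The three rings $T[x]$,
$T[x^{-1}]$, $T[x,x^{-1}]$ and the trace ideal of a two-generated ideal
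occur in \cite[Lemma~2.5]{Kim}. The intermediate rings $R+Ix$ of a
quadratic extension occur in \cite[Lemma~3.2]{Kim}, and our
Lemma~\ref{lem:closure} is the Tor version of the d\'evissage in
\cite[Lemma~3.1 and Theorem~3.5]{Kim}. The reduction by leading
coefficients in Lemma~\ref{lem:summand} is classical for integrally closed
domains; see \cite[(11.13)]{Nagata}. What is new is the use of direct
summands in place of duality, and of induction over all overrings in
place of patching.

Section~\ref{sec:simple} fixes notation and proves the two lemmas on
simple overrings. Section~\ref{sec:test} proves Theorem~B.
Section~\ref{sec:gorenstein} deduces Theorem~A and, so that the paper is
self-contained, includes a short proof of the result of \cite{HLZ} that
is needed.

\section{Trace ideals and simple overrings}\label{sec:simple}

After recording the formal properties of a Tor-vanishing class, we attach
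an ideal $L$ to a simple extension $T\subseteq T[x]$. One lemma realizes
the cyclic $T/L$-modules by means of overrings. The other shows that $L$
controls the intersection used in the induction.

\subsection{Conventions and a Tor-vanishing class}

Throughout, $R$ is a commutative integral domain with quotient field $K$,
and an \emph{overring} is a subring of $K$ containing $R$. Modules over an
overring are regarded as $R$-modules. Tensor products, $\Hom$, $\Tor$,
$\Ext$, and the flat dimension $\fd$ are always taken over $R$. If $L$ is
an ideal of an overring $T$, a $T$-module is \emph{$L$-power torsion} when
each of its elements is killed by some power of $L$. We do not assume
that $L$ is finitely generated.

Since $K$-vector spaces are flat over $R$, every $R$-module $E$ and every
torsion-free $R$-module $M$ satisfy
\begin{equation}\label{eq:shift}
 \Tor_i(E,M)\cong\Tor_{i+1}\bigl(E,(K\otimes M)/M\bigr)\qquad(i\ge1).
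\end{equation}
For $0\ne M\subseteq K$ the quotient on the right is $K/M$. Given $E$, let
$\D$ be the class of $R$-modules $M$ with
\[
 \Tor_i(E,M)=0\qquad\text{for all }i\ge2.
\]

\begin{lemma}\label{lem:closure}
Let $E$ be an $R$-module.
\begin{enumerate}
\item If $0\to M'\to M\to M''\to0$ is exact and $M''\in\D$, then $M'\in\D$
if and only if $M\in\D$.
\item The class $\D$ is closed under direct summands and directed unions.
\item Let $L$ be an ideal of an overring $T$. If $T/I\in\D$ for every
ideal $I\supseteq L$ of $T$, then every $L$-power torsion $T$-module
belongs to $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The long exact sequence gives (i), and (ii) holds because Tor is additive
and commutes with directed unions. In (iii), a finitely generated
$T/L$-module has a finite filtration with cyclic factors, so it lies in
$\D$ by (i). By (ii), so does every $T/L$-module. A module $M$ killed by
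$L^m$ is filtered by the submodules $L^jM$, $0\le j\le m$, and hence lies
in $\D$. Finally, an $L$-power torsion module $M$ is the directed union of
the submodules $(0:_ML^m)$.
\end{proof}

\subsection{Cyclic summands and the two-chart intersection}

For an overring $T$ and $0\ne x\in K$, put
\[
 L_T(x)=B+xB,\qquad\text{where }B=\{b\in T:bx\in T\}.
\]
This is an ideal of $T$, namely the trace ideal of $T+Tx$.

\begin{definition}\label{def:admissible}
Let $d(T)$ be the least degree of a monic polynomial in $T[X]$ having a
root in $K\setminus T$, and put $d(T)=\infty$ if $T$ is integrally closed.
Thus $2\le d(T)\le\infty$. A nonzero $x\in K$ is \emph{admissible} over
$T$ if the powers $x^j$ with $0\le j<d(T)$ generate $T[x]$ as a
$T$-module.
\end{definition}

If $T$ is integrally closed, every nonzero element of $K$ is admissible.
If it is not, then any root $x\in K\setminus T$ of a monic polynomial of
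degree $d(T)$ is admissible. The next lemma covers both cases.

\begin{lemma}\label{lem:summand}
Let $x$ be admissible over an overring $T$, and let $I\supseteq L_T(x)$ be
an ideal of $T$. Then $T/I$ is isomorphic to a direct summand of the
$T$-module $T[x]/(T+IT[x])$.
\end{lemma}
\begin{proof}
Put $d=d(T)$, and let $F\subseteq T[X]$ be the free $T$-module with basis
$X^j$, $0\le j<d$. Evaluation at $x$ maps $F$ onto $T[x]$. We show by
induction on the degree that every $f\in F$ with $f(x)=0$ lies in $IF$.

If $f$ is constant, then $f=0$. Otherwise write
$f=bX^e+\sum_{j<e}c_jX^j$ with $b\ne0$ and $1\le e<d$. Then $bx$ is a root
of the monic polynomial $X^e+\sum_{j<e}c_jb^{e-1-j}X^j$. Since $e<d$, this
forces $bx\in T$, so that $b$ and $bx$ both lie in $L_T(x)\subseteq I$.
Hence $g=bX^e-(bx)X^{e-1}$ belongs to $IF$ and vanishes at $x$. The
induction hypothesis applies to $f-g$, and so $f\in IF$.

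It follows that the preimage of $T+IT[x]$ in $F$ is $T+IF$. Therefore
\[
 T[x]/(T+IT[x])\cong F/(T+IF)\cong\bigoplus_{1\le j<d}T/I,
\]
and the index set is nonempty because $d\ge2$.
\end{proof}

The same ideal measures how far a module is from being the intersection
of its extensions to $T[x]$ and $T[x^{-1}]$.

\begin{lemma}\label{lem:intersection}
Let $T$ be an overring, let $0\ne x\in K$, and let $N$ be a $T$-submodule
of $K$. Then $(NT[x]\cap NT[x^{-1}])/N$ is $L_T(x)$-power torsion.
\end{lemma}
\begin{proof}
An element $y$ of the intersection lies in both $\sum_{j=0}^mNx^j$ and
$\sum_{j=0}^mNx^{-j}$ for some $m\ge1$. Since $B$ and $xB$ are ideals of
$T$, we have $B^mx^j\subseteq T$ and $(xB)^mx^{-j}\subseteq T$ for
$0\le j\le m$. Consequently
\[
 (B+xB)^{2m}y\subseteq B^my+(xB)^my\subseteq N.\qedhere
\]
\end{proof}

\section{The overring test for flat dimension}\label{sec:test}

We combine the two lemmas and use the result twice: first with integral
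elements, to reach an integrally closed overring, and then with a ratio
of generators, to shorten a generating set. Lemma~\ref{lem:closure}(i)
and (ii) are used without further reference.

\begin{proof}[Proof of Theorem B]
If $\fd E\le1$, the asserted vanishing follows from \eqref{eq:shift}.
Conversely, assume this vanishing. It passes to directed unions, and so
holds for every overring. By \eqref{eq:shift},
\begin{equation}\label{eq:hypothesis}
 K/T\in\D\qquad\text{for every overring }T.
\end{equation}

\step{Step 1: the intersection quotient.}Let $x$ be admissible over an
overring $T$, and let $N$ be a $T$-submodule of $K$. We claim that
\begin{equation}\label{eq:key}
 \bigl(NT[x]\cap NT[x^{-1}]\bigr)/N\in\D.
\end{equation}
For any ideal $I\supseteq L_T(x)$ of $T$, the module $S=T+IT[x]$ is an
overring. Hence $T[x]/S$, being the kernel of the surjection
$K/S\to K/T[x]$, lies in $\D$ by \eqref{eq:hypothesis}.
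Lemma~\ref{lem:summand} gives $T/I\in\D$. Now \eqref{eq:key} follows from
Lemmas~\ref{lem:closure}(iii) and~\ref{lem:intersection}.

\step{Step 2: passage to an integrally closed overring.}Let $T$ be an
overring and $N$ a $T$-submodule of $K$. We claim that $NU/N\in\D$ for
some integrally closed overring $U\supseteq T$.

The set of overrings $U\supseteq T$ with $NU/N\in\D$ contains $T$ and is
closed under unions of nonempty chains. By Zorn's lemma it has a maximal
member $U$. Suppose that $U$ is not integrally closed, and choose a root
$x\in K\setminus U$ of a monic polynomial over $U$ of degree $d(U)$.
Dividing the equation by $x^{d(U)-1}$ shows that
$U[x]\subseteq U[x^{-1}]$. As $x$ is admissible over $U$, we may apply
\eqref{eq:key} to $U$ and $NU$, obtaining $NU[x]/NU\in\D$. Then
$NU[x]/N\in\D$, which contradicts maximality.

\step{Step 3: induction on the number of generators.}We prove by induction
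on $n\ge1$, for all overrings $T$ simultaneously, that
\begin{equation}\label{eq:claim}
 K/N\in\D\qquad\text{whenever }N=Ta_1+\dots+Ta_n
 \text{ with }0\ne a_i\in K.
\end{equation}
For $n=1$ we have $K/N\cong K/T$, and \eqref{eq:hypothesis} applies.
Let $n\ge2$. With $U$ as in Step~2, the exact sequence
\[
 0\longrightarrow NU/N\longrightarrow K/N\longrightarrow K/NU
 \longrightarrow0
\]
shows that it is enough to treat $NU=Ua_1+\dots+Ua_n$. We may therefore
assume that $T$ is integrally closed, so that $x=a_1/a_2$ is admissible.
Consider
\[
 N_+=NT[x],\qquad N_-=NT[x^{-1}],\qquad N_++N_-=NT[x,x^{-1}].
\]
Since $a_1=xa_2$ and $a_2=x^{-1}a_1$, these modules are generated by $n-1$
of the $a_i$ over the overrings $T[x]$, $T[x^{-1}]$, and $T[x,x^{-1}]$,
respectively. By induction, the middle and right terms of the exact
sequence
\[
 0\longrightarrow K/(N_+\cap N_-)\longrightarrow K/N_+\oplus K/N_-
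 \longrightarrow K/(N_++N_-)\longrightarrow0
\]
lie in $\D$. Hence $K/(N_+\cap N_-)\in\D$. Also $(N_+\cap N_-)/N\in\D$ by
\eqref{eq:key}, and so $K/N\in\D$. This proves \eqref{eq:claim}.

Taking $T=R$ and using \eqref{eq:shift}, we get
$\Tor_2(E,R/I)\cong\Tor_1(E,I)=0$ for every finitely generated ideal $I$
of $R$. This is the ideal criterion for $\fd E\le1$.
\end{proof}

\section{The Gorenstein Pr\"ufer characterization}\label{sec:gorenstein}

It remains to apply Theorem~B to injective modules and to translate the
resulting bound into the language of Theorem~A.

\subsection{Injective modules of flat dimension at most one}

We use the same definitions as \cite{Kim}.

\begin{definition}
An $R$-module is \emph{Gorenstein flat} if it occurs as a module of cycles
in an exact complex $F_\bullet$ of flat modules such that
$E\otimes F_\bullet$ is exact for all injective $E$. The domain $R$ is
\emph{Gorenstein Pr\"ufer} if it is coherent and every $R$-module $M$ fits
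into an exact sequence $0\to G_1\to G_0\to M\to0$ with $G_0$ and $G_1$
Gorenstein flat.
\end{definition}

The left half of $F_\bullet$ is a flat resolution of the module of cycles
in question. Hence
\begin{equation}\label{eq:gf}
 \Tor_i(E,G)=0\qquad
 \text{for $i\ge1$, $E$ injective, and $G$ Gorenstein flat}.
\end{equation}

The following result is due to Hu, Lim, and Zhou
\cite[Corollary~2.4]{HLZ}; a reader who accepts it may skip the proof. Our
argument for coherence follows the familiar pattern for rings whose
injective modules are flat (compare \cite{Colby}). It rests on Chase's
theorem \cite[Theorem~2.1]{Chase} that $R$ is coherent if and only if
$R^\Lambda$ is flat for every set $\Lambda$.

\begin{proposition}\label{prop:hlz}
Suppose that $\fd E\le1$ for every injective $R$-module $E$. Then all
torsion-free $R$-modules are Gorenstein flat, and $R$ is Gorenstein
Pr\"ufer.
\end{proposition}
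\begin{proof}
By hypothesis, the kernel of any $R$-linear surjection from a $K$-vector
space onto an injective module is flat. We use this twice.

\step{Step 1: torsion-free modules.}Let $M$ be torsion-free, put
$V=K\otimes M$, and embed $V/M$ in an injective module $E$. Evaluation at
$1$ maps the $K$-vector space $W=\Hom(K,E)$ onto $E$. Thus the sum map
$V\oplus W\to E$ is surjective, and its kernel $F$ is flat. The projection
$F\to W$ has kernel $M$. So $M$ embeds in a flat module with torsion-free
cokernel.

Iterate this construction and splice the result with a free resolution of
$M$. We obtain an exact complex of flat modules with $M$ among its modules
of cycles. Each module of cycles $Z$ is torsion-free, so \eqref{eq:shift}
gives $\Tor_1(E',Z)=0$ for every injective $E'$. The complex therefore
stays exact under $E'\otimes-$, and $M$ is Gorenstein flat. In particular,
every module is the quotient of a free module by a Gorenstein flat
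submodule.

\step{Step 2: coherence.}Write
$M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$, and put
$Y=(R^{++})^\Lambda$ for a set $\Lambda$. The module $R^+$ is injective,
hence divisible and of flat dimension at most one. Thus $R^{++}$ is
torsion-free and $\Ext^2(-,R^{++})\cong\Tor_2(-,R^+)^+=0$. It follows that
$Y$ is torsion-free of injective dimension at most one. The $K$-vector
space $K\otimes Y$ is injective over $R$, so $(K\otimes Y)/Y$ is injective
too, and therefore $Y$ is flat. The embedding $R^\Lambda\to Y$ is pure,
being a product of copies of the pure embedding $R\to R^{++}$. Hence
$R^\Lambda$ is flat, and $R$ is coherent by Chase's theorem.
\end{proof}

Kim's theorem now follows at once.

\begin{proof}[Proof of Theorem A]
Assume (i). Applying \eqref{eq:gf} to a sequence
$0\to G_1\to G_0\to M\to0$ as in the definition gives $\Tor_2(E,M)=0$ for
every injective $E$ and every $M$. Overrings are torsion-free, so
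Proposition~\ref{prop:hlz} yields (ii). Clearly (ii) implies (iii). If
(iii) holds, then \eqref{eq:gf} and Theorem~B give $\fd E\le1$ for every
injective $E$, and Proposition~\ref{prop:hlz} yields (i).
\end{proof}

\subsection{Higher dimensions, an example, and concluding remarks}

Because Theorem~B applies to every module, it extends to higher flat
dimensions.

\begin{corollary}\label{cor:higher}
Let $n\ge1$. An $R$-module $E$ satisfies $\fd E\le n$ if and only if
$\Tor_i(E,T)=0$ for all $i\ge n$ and all finitely generated
$R$-subalgebras $T$ of $K$. In particular, $R$ has weak global dimension
at most $n$ if and only if $\fd T\le n-1$ for all such $T$.
\end{corollary}
\begin{proof}
Apply Theorem~B to an $(n-1)$st syzygy of $E$, and then let $E$ vary.
\end{proof}

For $n=1$ the last assertion recovers Richman's criterion. The classical
and the Gorenstein characterizations thus come from the same test,
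applied to all modules in one case and to the injective modules in the
other.

In \cite[Theorem~2.8]{Kim}, Gorenstein flatness is used to produce
quadratic integral elements. Such elements need not exist in the setting
of Theorem~B, which is why Definition~\ref{def:admissible} allows any
degree.

\begin{example}
Let $k\subset\ell$ be a field extension of degree three, and put
$T=k+t\ell[[t]]$. The integral closure of $T$ is $\ell[[t]]$. If a power
series satisfies a monic quadratic equation over $T$, then its constant
term has degree at most two over $k$ and so lies in $k$. Hence $d(T)=3$.
Every $x\in\ell\setminus k$ is admissible, with $L_T(x)=t\ell[[t]]$, and
the decomposition in Lemma~\ref{lem:summand} reads $T[x]/T\cong k^2$.
\end{example}

Finally, the induction in Section~\ref{sec:test} makes no claim that an
ideal becomes invertible over an integrally closed overring. Such a claim
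would be false even under the conditions of Theorem~A, since the integral
closure of a Gorenstein Pr\"ufer domain need not be Pr\"ufer
\cite[Theorem~A]{KimClosure}.

\end{document}
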